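\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\A}{{\boldsymbol{A}}}
\newcommand{\B}{{\boldsymbol{B}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Dom}{\mathsf{dom}}
\newcommand{\Linear}{\longrightarrow_{lin}}

\begin{document}

\title{Linear Maps and Uniform Continuity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Separable metrizable uniform spaces have standard representations by
coherence spaces. Matsumoto proved that a function between two such spaces,
with chain-connected domain, is uniformly continuous exactly when a linear
map realizes it. The original proof passes through a model of linear logic
with totality, a uniformity on total cliques, and a quotient lemma.
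We prove the theorem directly from the definitions. A linear realizer
partitions the precisions of its output among the tokens of its input.
By cancellation, overlapping tokens of equal precision receive the same part,
and chain-connectedness turns this fact into a modulus of continuity.
\end{abstract}

\section{Introduction}

A \emph{linear map} between coherence spaces \cite{Gi87} obtains each token
of its output from exactly one token of its input. A \emph{uniformly
continuous} function obtains each precision of its value from one precision
of its argument, the same at all points. The second property looks stronger,
because a linear map may use different precisions at different points.
The real line shows why this freedom can disappear.

\begin{example}\label{ex-real}
Call $[(k-1)2^{-n},(k+1)2^{-n}]$, for $k\in\mathbb{Z}$, an interval of
\emph{level} $n$. Name a real number by choosing, at each level, an interval
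that contains it. If a linear map sends names to names, then each level of
the output is supplied by exactly one interval of the input.

Now take two overlapping intervals $U$ and $U'$ of level $n$. A common point
has two names that differ only in using $U$ or $U'$. In both names the other
intervals supply the same output levels, and $U$ or $U'$ has to supply
precisely the missing ones. So $U$ and $U'$ supply the same levels.
Moving along the line, we find that all intervals of level $n$ do.
Hence the input level used for a given output level does not depend on the
point.
\end{example}

The purpose of this paper is to show that this argument is all that is
needed for the hard direction of the main theorem of Matsumoto
\cite[\S4.2]{Ma17}: \emph{if $\XX$ and $\YY$ are separable metrizable uniform
spaces with standard representations and $\XX$ is chain-connected, then
$f:\XX\to\YY$ is linearly realizable iff it is uniformly continuous.}
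The theorem generalizes a result of Matsumoto and Terui \cite{MT16} on
functions $\Real\to\Real$.

The proof in \cite{Ma17} equips coherence spaces with \emph{totalities}, and
obtains a $*$-autonomous category from a theorem of Hyland and Schalk
\cite{HS03}. It then puts a uniformity on the strict total cliques, and uses
duality to show that total linear maps are uniformly continuous.
An extension lemma makes every realizer total, and a further lemma shows that
the representation of $\XX$ is a uniform quotient. The converse direction
rests on a universal property among \emph{linearish} representations.

We use none of these notions or results. Two ideas, however, are taken from
\cite{Ma17}: exchanging one token of a name along a chain, which occurs in
the proof of the quotient lemma, and the formula for the realizer in the easy
direction. Our contribution is to apply the exchange to the partition of
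output levels, which yields the modulus of continuity at once.

\paragraph{Plan of the paper.}
Definitions are collected in \S\ref{sec-prelim} and \S\ref{sec-standard}.
The theorem is proved in \S\ref{sec-main}. In \S\ref{sec-total} we deduce its
formulation with total linear maps. Earlier work is discussed further in
\S\ref{sec-related}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Uniform Spaces}

We describe uniformities by covers, as in \cite{Is64}. A cover $\cU$ of a set
\emph{refines} a cover $\cV$ if each member of $\cU$ lies in a member of
$\cV$. It \emph{star-refines} $\cV$ if for each $U\in\cU$ the set
$\mathrm{st}(U;\cU):=\bigcup\{U'\in\cU: U'\cap U\neq\emptyset\}$ lies in a
member of $\cV$. The notation $|p-q|<\cU$ means that some member of $\cU$
contains both $p$ and $q$.

A \emph{uniform space} $\XX$ is a set $X$ with a family of \emph{uniform
covers}. This family is a filter for refinement, each uniform cover is
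star-refined by a uniform cover, and $|p-q|<\cU$ holds for all uniform $\cU$
only if $p=q$ (the Hausdorff condition). A \emph{basis} is a family of uniform
covers containing a refinement of every uniform cover. A separable metrizable
uniform space has a basis made of countably many countable covers.

Throughout, $\XX$ and $\YY$ are such spaces, with fixed bases
$\{\cU_n\}_{n\in\Nat}$ and $\{\cV_m\}_{m\in\Nat}$ of this kind. The covers
need not be open or successively finer, and they may have empty members.

A function $f:\XX\to\YY$ is \emph{uniformly continuous} if for each uniform
cover $\cV$ of $\YY$ there is a uniform cover $\cU$ of $\XX$ such that
$|p-q|<\cU$ implies $|f(p)-f(q)|<\cV$. We use the familiar equivalent form:
\begin{quote}
\textbf{(UC)}\ For every $m$ there is $n$ such that $f$ maps each nonempty
$U\in\cU_n$ into a member of $\cV_m$.
\end{quote}
Clearly (UC) implies uniform continuity. Conversely, take a uniform cover
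$\cW$ that star-refines $\cV_m$, and $n$ such that $|p-q|<\cU_n$ implies
$|f(p)-f(q)|<\cW$. If $p\in U\in\cU_n$ and $f(p)\in W\in\cW$, then
$f[U]\subseteq\mathrm{st}(W;\cW)$, and the latter lies in a member of $\cV_m$.

\subsection{Coherence Spaces}

A \emph{coherence space} $\A$ is a countable set of \emph{tokens} with a
reflexive symmetric relation, \emph{coherence}. A \emph{clique} is a set of
pairwise coherent tokens. We write $\sum$ for a union whose terms are pairwise
disjoint.

\begin{definition}[linear maps]
A map $F$ from the cliques of $\A$ to the cliques of $\B$ is \emph{linear},
written $F:\A\Linear\B$, if it preserves disjoint unions. Equivalently,
writing $F(x)$ for $F(\{x\})$, every clique $a$ satisfies
\begin{equation}\label{eq-linear}
F(a)=\sum_{x\in a}F(x).
\end{equation}
\end{definition}

\section{Coherent Representations}

\subsection{Standard Representations}\label{sec-standard}

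The following definitions are those of \cite[\S3.1, \S4]{Ma17}.
The tokens of the coherence space $\B_\XX$ are the pairs $(n,U)$ with
$U\in\cU_n$, and we call $n$ the \emph{level} of $(n,U)$. Distinct tokens
$(n,U)$ and $(n',U')$ are coherent iff $n\neq n'$ and $U\cap U'\neq\emptyset$.
In particular, a clique has at most one token of each level.

A \emph{name} of $p\in X$ is a set
\[
\{(n,U_n):n\in\Nat\}\qquad\text{with $p\in U_n\in\cU_n$ for every $n$.}
\]
It is a clique with exactly one token of each level, hence a maximal clique.
Note that the sets $U_n\ni p$ can be chosen independently of one another.
Every point has a name, and by the Hausdorff condition a name determines its
point. The \emph{standard representation} $\delta_\XX$ is the partial map that
sends each name to its point. We define $\B_\YY$ and $\delta_\YY$ in the same
way.

\begin{definition}[linear realizability]
A linear map $F:\B_\XX\Linear\B_\YY$ \emph{realizes} $f:\XX\to\YY$ if, for
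every $p\in X$, it sends each name of $p$ to a name of $f(p)$. If such an $F$
exists, $f$ is \emph{linearly realizable}.
\end{definition}

\subsection{Linear Realizability and Uniform Continuity}\label{sec-main}

One direction holds without any connectedness assumption.

\begin{theorem}\label{thm-easy}
If $f:\XX\to\YY$ is uniformly continuous, then it is linearly realizable.
\end{theorem}

\begin{proof}
By (UC), choose for each $m$ a level $n_m$, and for each nonempty
$U\in\cU_{n_m}$ a set $V_m(U)\in\cV_m$ containing $f[U]$. For a clique $a$ of
$\B_\XX$, put
\begin{equation}\label{eq-realizer}
F(a):=\{(m,V_m(U)) : m\in\Nat,\ (n_m,U)\in a,\ U\neq\emptyset\}.
\end{equation}
At most one token of $a$ contributes to level $m$ of $F(a)$, namely the one
of level $n_m$. So (\ref{eq-linear}) holds, and $F(a)$ has at most one token
of each level. If $(n_m,U),(n_{m'},U')\in a$ with $U,U'$ nonempty, then
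$U\cap U'\neq\emptyset$, and $f$ maps $U\cap U'$ into
$V_m(U)\cap V_{m'}(U')$. Thus $F(a)$ is a clique, and $F$ is linear.
If $a$ is a name of $p$, then for every $m$ the clique $F(a)$ has a token
$(m,V)$ with $f(p)\in V$, so it is a name of $f(p)$. \qed
\end{proof}

The space $\XX$ is \emph{chain-connected} if, for every uniform cover $\cU$,
any two points are joined by a finite sequence of members of $\cU$ in which
consecutive members meet. We now come to the main theorem.

\begin{theorem}[Matsumoto \cite{Ma17}]\label{thm-main}
Let $\XX$ and $\YY$ be separable metrizable uniform spaces with standard
representations, and let $\XX$ be chain-connected. Then $f:\XX\to\YY$ is
linearly realizable if and only if it is uniformly continuous.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm-easy}, it remains to derive (UC) from a linear
realizer $F$ of $f$. We may assume $X\neq\emptyset$. Let
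$L(n,U)\subseteq\Nat$ be the set of levels of the tokens in $F(n,U)$.
The image of a name $\{(n,U_n):n\in\Nat\}$ has exactly one token of each
level, so (\ref{eq-linear}) gives
\begin{equation}\label{eq-partition}
\Nat=\sum_{n\in\Nat}L(n,U_n).
\end{equation}
Suppose that $U,U'\in\cU_n$ have a common point. This point has two names that
use $U$ and $U'$ respectively at level $n$ and agree at all other levels.
Write (\ref{eq-partition}) for both and cancel the common terms. The result is
$L(n,U)=L(n,U')$. By chain-connectedness, $L(n,U)$ is therefore the same set
$L_n$ for all nonempty $U\in\cU_n$.

Given $m$, take $n$ with $m\in L_n$, which exists by (\ref{eq-partition}).
For each nonempty $U\in\cU_n$, the clique $F(n,U)$ then contains a token
$(m,V)$. Every $p\in U$ has a name $a$ containing $(n,U)$, and $F(a)$ is a
name of $f(p)$ containing $(m,V)$. Hence $f[U]\subseteq V$, which proves
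(UC). \qed
\end{proof}

\begin{remark}
The proof also describes all realizers when $\XX$ is nonempty and
chain-connected. The sets $L_n$ partition $\Nat$, so we may define $n_m$ by
$m\in L_{n_m}$, and $V_m(U)$ by $(m,V_m(U))\in F(n_m,U)$. Then $F$ is given by
(\ref{eq-realizer}) on every clique without tokens of the form
$(n,\emptyset)$.

Moreover, neither proof uses countability. If uncountable sets of tokens are
allowed, both theorems hold for arbitrary Hausdorff uniform spaces and bases,
with the index sets of the bases in place of $\Nat$.
\end{remark}

The hypothesis on $\XX$ cannot simply be dropped.

\begin{example}\label{ex-disconnected}
Let $X=\{2^{-k}:k\in\Nat\}\subseteq\Real$, and let $\cU_n$ consist of the
singletons $\{2^{-k}\}$ for $k\le n$ and the set $\{2^{-k}:k>n\}$.
No clique contains two of the tokens $x_k:=(k,\{2^{-k}\})$, and the unique name
of $2^{-k}$ contains $x_k$. Given any $f:\XX\to\YY$, choose a name $b_k$ of
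each $f(2^{-k})$. Put $F(a):=b_k$ if $x_k\in a$, and $F(a):=\emptyset$ if $a$
contains no $x_k$. Then $F$ is linear and realizes $f$. This applies to the
real-valued function $2^{-k}\mapsto k$, which is not uniformly continuous.
\end{example}

\subsection{Total Linear Maps}\label{sec-total}

In \cite{Ma17} the theorem is also stated with \emph{total} linear maps.
For completeness we check that this makes no difference.

An \emph{anti-clique} is a set of tokens in which no two distinct tokens are
coherent. Let $\Dom(\delta_\XX)^\perp$ be the set of anti-cliques of $\B_\XX$
that meet every name. A clique is \emph{total} if it meets every member of
$\Dom(\delta_\XX)^\perp$, and likewise for $\YY$. A linear map is \emph{total}
if it sends total cliques to total cliques.

\begin{proposition}\label{prop-total}
Every linear realizer $F:\B_\XX\Linear\B_\YY$ is total. Hence
Theorems~\ref{thm-easy} and~\ref{thm-main} also hold for realizability by
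total linear maps.
\end{proposition}

\begin{proof}
Let $\mathfrak{d}\in\Dom(\delta_\YY)^\perp$ and
$\mathfrak{c}:=\{x:F(x)\cap\mathfrak{d}\neq\emptyset\}$. If distinct
$x,x'\in\mathfrak{c}$ were coherent, then by (\ref{eq-linear}) the clique
$F(\{x,x'\})$ would contain two distinct tokens of $\mathfrak{d}$. So
$\mathfrak{c}$ is an anti-clique. Again by (\ref{eq-linear}), a clique $a$
meets $\mathfrak{c}$ iff $F(a)$ meets $\mathfrak{d}$. As $F$ sends names to
names, we get $\mathfrak{c}\in\Dom(\delta_\XX)^\perp$. Every total $a$
therefore meets $\mathfrak{c}$, and so $F(a)$ meets $\mathfrak{d}$. \qed
\end{proof}

\section{Related and Future Work}\label{sec-related}

\paragraph{Earlier proofs.}
The proof in \cite{Ma17} is the only earlier proof of Theorem~\ref{thm-main}
known to us. Its Appendix~A.6 exchanges tokens along chains in order to
classify the strict total anti-cliques of $\B_\XX$. That classification
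reaches $f$ only after passing through the uniformity on total cliques and the
quotient property of $\delta_\XX$. Equation~(\ref{eq-partition}) replaces this
passage, and treats all output levels together.
Formula~(\ref{eq-realizer}) is the map of \cite[Appendix~A.5]{Ma17},
specialized to standard representations. Proposition~\ref{prop-total} is an
instance of the extension lemma stated in \cite[\S4.2]{Ma17}, and its proof is
the usual transposition argument for orthogonality (cf.\ \cite{HS03}).

The case of the real line is due to \cite{MT16}, which we know only through
the account in \cite{Ma17}. It is Theorem~\ref{thm-main} for the covers of
Example~\ref{ex-real}. The interpretation of linearity as a single query to a
name is the motivating idea of \cite{Ma17}. The other results of that paper,
such as the description of the exponential as the fine uniformity, are outside
our scope.

\paragraph{Other representations.}
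Our cancellation step depends on the freedom to change one token of a name
while keeping the others. It would be interesting to know whether a similar
argument describes the linearly realizable functionals on the function spaces
represented in \cite[Appendix~A.7]{Ma17}.

\end{document}
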